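\documentclass[twocolumn,aip,rsi,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\newcommand\unit[2]{\ensuremath{#1~\mathrm{{#2}}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Design of an optimal delay-limited intensity servo for low-noise optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the largest suppression of laser intensity noise that a delayed feedback loop can deliver in a chosen set of frequencies, and construct loop filters that come arbitrarily close to it.
For open-loop stable filters, the limit is exactly $1/\lambda-1$ decibels of suppression per decibel of servo bump, where $\lambda$ is the largest fraction of its energy that a pulse lasting one loop delay can place in those frequencies.
With a \unit{1}{\mu s} acousto-optic modulator and a \unit{6}{dB} bump, this gives \unit{30}{dB} across the parametric resonance of a $^6$Li Hubbard lattice, where an integrating loop only adds noise.
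With a \unit{120}{ns} loop and a \unit{10}{dB} bump, feedback alone gives \unit{49}{dB} up to \unit{700}{kHz}, compared with the \unit{29}{dB} recently measured using both feedback and feedforward.
All results are analytic and refer to a stated model of the loop. No measurements or simulations are reported.
\end{abstract}
\maketitle

Intensity noise on an optical lattice drives atoms out of the lowest band~\cite{Savard1997}.
For $^6$Li the relevant Fourier frequencies reach hundreds of kilohertz even in the shallow lattices used to study the Hubbard model~\cite{Blatt2015}.
The high-power lattice of Mazurenko \emph{et al.}~\cite{Mazurenko2019} holds the relative intensity noise (RIN) near \unit{-120}{dBc/Hz} over six decades of power.
Its acousto-optic modulator (AOM) has a delay of about \unit{1}{\mu s}, however, and its integrating loop is tuned to \unit{10}{kHz}.
At the interband resonances the loop therefore removes no noise.

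In this work we find exactly how much noise a loop with a given delay can remove, and give a filter that does so.
The suppression in decibels is set by the product of the delay and the \emph{width} of the band to be protected, and grows inversely with this product.
The band may lie far above the usual servo bandwidth.

For context, Wang \emph{et al.}~\cite{Wang2020} obtained up to \unit{15}{dB} between \unit{50}{kHz} and \unit{1}{MHz} with an electro-optic modulator.
The best AOM result known to us is that of Partes \emph{et al.}~\cite{Partes2026}, who reach at least \unit{29}{dB} up to \unit{700}{kHz}.
At that frequency, \unit{23}{dB} comes from a feedforward branch that needs a \unit{27}{m} delay fiber.
Wider bands have been reached with electro-optic feedforward at low power~\cite{Michael2015} and with on-chip frequency doubling~\cite{Ahn2026}. Those methods are not subject to the limit studied here.

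On the theoretical side, Bode's integral~\cite{Bode1945} shows that suppression must be paid for by amplification elsewhere, and Freudenberg and Looze~\cite{Freudenberg1987} derived bounds on this trade-off for delayed loops.
Optimal filters for rational weights, with no requirement that the filter itself be stable, are known from $H^\infty$ theory~\cite{Foias1986}.
For filters with taps at multiples of the delay, the Bode integral gives the trade-off familiar from noise shaping and repetitive control~\cite{Gerzon1989,Pipeleers2008}, which is already close to our result for a narrow band starting at DC.
We borrow two ideas.
One is to treat stable filters through the logarithm of the sensitivity~\cite{Ganesh1986,Gumussoy}.
The other is Krein's extension of positive definite kernels~\cite{Krein1955,Dym1980}.
Our contribution is the exact limit for arbitrary bands and all open-loop stable filters, together with a bound for all other linear filters. We have not found either in earlier work.

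We first describe the loop and state the result.
The next two sections prove the limit and construct the filter.
The last two sections evaluate the performance for published hardware and examine its stability during lattice ramps.

\section{Feedback system}
\subsection{Loop model}

Let $d$ and $y$ be the fluctuations of the logarithm of the optical power before and after the modulator, and let $n$ be the detector noise.
For small fluctuations these are relative intensities.
Following Ref.~\onlinecite{Mazurenko2019}, we model the actuator as a pure delay, $G(s)=e^{-s\tau}$, with Laplace variable $s=\sigma+i\omega$ and $\omega=2\pi f$.
A finite rise time is added in Sec.~\ref{sec:practical} and a nonlinear response in Sec.~\ref{sec:ramps}.
With a loop filter $C$ we have $y=d-GC(y+n)$, so
\begin{equation}
y=Sd-Tn,\qquad S=\frac{1}{1+GC},\qquad T=1-S.
\end{equation}
For independent noise sources the output RIN is
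\begin{equation}\label{eq:rin}
N_{\rm out}=|S|^2N_{\rm in}+|T|^2N_{\rm det},
\end{equation}
apart from the shot noise of the delivered beam.

We call a transfer function \emph{stable} if it is analytic and bounded for $\re s>0$.
The loop is stable if $S$ and $CS$ are.
We call the filter \emph{open-loop stable} if it has no poles with $\re s>0$, so integrators are allowed.
This is the natural class for a lattice servo, because the loop is broken in every experimental cycle and any other filter would then run away exponentially.

\subsection{Noise budget}

We specify the desired performance by a budget
\begin{equation}\label{eq:budget}
|S(i\omega)|\le M^{1-q(\omega)}\quad\text{for all }\omega .
\end{equation}
Here $M>1$ is the permitted servo bump.
The function $q\ge0$ is even, bounded, piecewise continuous and zero outside a finite interval.
Noise is not amplified where $q=1$, and is suppressed where $q>1$.

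Define the kernel and the operator
\begin{align}
k(t)&=\int q(\omega)e^{i\omega t}\,\frac{d\omega}{2\pi},\\
(K\phi)(t)&=\int_0^\tau k(t-t')\phi(t')\,dt',\quad 0\le t\le\tau .
\end{align}
The operator $K$ is compact and nonnegative on $L^2(0,\tau)$.
Its largest eigenvalue is
\begin{equation}\label{eq:Lambda}
\Lambda=\max_{\|\phi\|=1}\int q(\omega)\,|\hat\phi(i\omega)|^2\,\frac{d\omega}{2\pi},
\end{equation}
where $\hat\phi$ is the Laplace transform of a pulse $\phi$ confined to $[0,\tau]$.
This one number decides whether the budget can be met:
\begin{enumerate}
\item If $\Lambda<1$, a stable filter of finite order stabilizes the loop and meets the budget.
\item If an open-loop stable filter stabilizes the loop and meets the budget, then $\Lambda\le1$.
\item If any linear time-invariant filter stabilizes the loop and meets the budget, then $\Lambda\le1+\frac12\ln M$. The same holds for feedforward without an optical delay line.
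\end{enumerate}

The most useful case is $q=1+\rho$ on a symmetric union of bands $E$, and $q=0$ elsewhere.
The budget then asks for $\rho$ decibels of suppression on $E$ per decibel of bump.
We have $\Lambda=(1+\rho)\lambda$, where $\lambda$ is the largest fraction of its energy that a pulse of length $\tau$ can place in $E$.
For a band centered on DC, $\lambda$ is the leading prolate spheroidal eigenvalue~\cite{Slepian1961}, which has been used in control theory to bound transient responses~\cite{Uncertainty2014}.
By statements 1 and 2, the supremum over open-loop stable filters is
\begin{equation}\label{eq:law}
\boxed{\;\rho_{\max}=\frac1\lambda-1.\;}
\end{equation}

\section{Limits imposed by the delay}

Suppose that the loop is stable and meets the budget.
Then $1-S$ is $e^{-s\tau}$ times a stable function.
A stable function is bounded by its supremum on the imaginary axis, so
\begin{equation}\label{eq:decay}
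|S(s)|\le M,\qquad |1-S(s)|\le(1+M)e^{-\sigma\tau}.
\end{equation}
Feedforward without a delay line also gives a response of this form, and the argument below covers it.

\subsection{Zeros of the sensitivity}

We first find a half-plane $\re s>\sigma_*$ in which $S$ has no zeros.
For an open-loop stable filter, $1/S=1+GC$ is analytic for $\re s>0$, so we can take $\sigma_*=0$.
For a general filter, consider
\begin{equation}
U=\frac{S/M-1/M}{1-S/M^2}.
\end{equation}
This is a M\"obius map of the unit disk applied to $S/M$, so $|U|\le1$.
It is also $e^{-s\tau}$ times a stable function, and hence $|U(s)|\le e^{-\sigma\tau}$.
At a zero of $S$ we have $|U|=1/M$, which forces $\sigma\tau\le\ln M$.
We can therefore always take $\sigma_*=(\ln M)/\tau$.

\subsection{A family of Bode integrals}

On $\re s>\sigma_*$, let $h=-\ln S$, with the branch that vanishes as $\re s\to\infty$.
Choose $\sigma_1>\sigma_*$ such that $(1+M)e^{-\sigma_1\tau}\le\frac12$.
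By Eq.~\eqref{eq:decay}, $|h|\le2|1-S|$ for $\re s\ge\sigma_1$, so $e^{s\tau}h$ is bounded there.

Now fix $\sigma$ between $\sigma_*$ and $\sigma_1$.
The Borel--Carath\'eodory inequality bounds an analytic function inside a disk by its value at the center and an upper bound on its real part.
We apply it to $-h$, whose real part is at most $\ln M$, on the disks of radius $\sigma_1-\sigma_*$ centered on the line $\re s=\sigma_1$.
This bounds $h$ uniformly on the strip $\sigma\le\re s\le\sigma_1$.

It follows that $h(s+\sigma)$ is a stable filter preceded by the delay $\tau$.
Its response to a pulse $\phi$ confined to $[0,\tau]$ vanishes before time $\tau$, and is thus orthogonal to $\phi$.
The real part of Parseval's identity gives
\begin{equation}\label{eq:bode}
\int \ln|S(\sigma+i\omega)|\,|\hat\phi(i\omega)|^2\,d\omega=0
\end{equation}
for every such pulse.

\subsection{Bound on the budget}

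The logarithm of the modulus of a stable function is at most the Poisson integral of its boundary values~\cite{Garnett}.
With $P_\sigma(\nu)=\sigma/[\pi(\sigma^2+\nu^2)]$, the budget therefore implies
\begin{equation}
\ln|S(\sigma+i\omega)|\le\left[1-(P_\sigma*q)(\omega)\right]\ln M .
\end{equation}
Let $\phi$ be a normalized eigenfunction of $K$ with eigenvalue $\Lambda$, and put $\phi_\nu(t)=e^{-i\nu t}\phi(t)$.
Because $K$ is nonnegative, $\langle\phi_\nu,K\phi_\nu\rangle\ge\Lambda|\langle\phi,\phi_\nu\rangle|^2$.
Equation~\eqref{eq:bode} then gives
\begin{align}
1&\ge\int(P_\sigma*q)\,|\hat\phi|^2\,\frac{d\omega}{2\pi}
=\int P_\sigma(\nu)\langle\phi_\nu,K\phi_\nu\rangle\,d\nu\nonumber\\
&\ge\Lambda\iint e^{-\sigma|t-t'|}\,d\mu(t)\,d\mu(t'),\label{eq:chain}
\end{align}
where $d\mu=|\phi|^2dt$ is a probability measure on $[0,\tau]$.

To bound the double integral, let $\mu_0$ consist of unit point masses at $0$ and $\tau$ and a uniform density $\sigma$ between them, all divided by $2+\sigma\tau$.
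This is a probability measure, and direct integration gives
\begin{equation}
\int e^{-\sigma|t-t'|}\,d\mu_0(t')=\frac{2}{2+\sigma\tau},\qquad0\le t\le\tau .
\end{equation}
Write $\mu=\mu_0+(\mu-\mu_0)$ in Eq.~\eqref{eq:chain}.
The cross terms vanish because $\mu-\mu_0$ has zero total mass.
The term quadratic in $\mu-\mu_0$ is nonnegative because $e^{-\sigma|t|}$ has a positive Fourier transform.
The double integral is thus at least $2/(2+\sigma\tau)$.
Letting $\sigma\to\sigma_*$, we obtain
\begin{equation}
\Lambda\le1+\tfrac12\sigma_*\tau .
\end{equation}
The two values of $\sigma_*$ found above give statements 2 and 3.

\section{Loop filter}
\subsection{Construction}

Assume that $\Lambda<1$.
Since $|\hat\phi|^2\le\tau$ in Eq.~\eqref{eq:Lambda}, we can replace $q$ by a slightly larger even function that is smooth and compactly supported, while keeping $\Lambda<1$.
The kernel $k$ is then real, even and integrable.
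The filter is obtained in three steps.
\begin{enumerate}
\item Solve the linear equation
\begin{equation}\label{eq:fredholm}
\gamma-K\gamma=k\quad\text{on }[0,\tau].
\end{equation}
The solution is the convergent series $\gamma=\sum_{j\ge0}K^jk$.
\item Form
\begin{align}
A(s)&=1+\int_0^\tau\gamma(t)e^{-st}\,dt,\\
\Phi(s)&=1-2\int_0^\infty k(t)e^{-st}\,dt .
\end{align}
Cut the impulse response of $A\Phi$ at $t=\tau$. This gives
\begin{equation}\label{eq:split}
A\Phi=B+e^{-s\tau}Y,
\end{equation}
where $B-1$ has its impulse response in $[0,\tau]$ and $Y$ has a causal, integrable impulse response.
\item Set $H=-(\ln M)\,Y/A$ and use the filter
\begin{equation}\label{eq:filter}
C=\frac{e^{GH}-1}{G}=\sum_{j\ge1}\frac{G^{j-1}H^j}{j!}.
\end{equation}
\end{enumerate}
We now show that this filter is stable and that its sensitivity is
\begin{equation}\label{eq:exact}
\ln|S(i\omega)|=\left[1-q(\omega)-\frac{1}{|A(i\omega)|^2}\right]\ln M .
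\end{equation}

\subsection{Verification}

We work on the imaginary axis, where a star denotes complex conjugation and $\Phi+\Phi^*=2(1-q)$.
Each function below is a constant plus the transform of an integrable function of time.
By its \emph{support} we mean the support of that function of time.
Conjugation reflects the support.

The first step is the identity
\begin{equation}\label{eq:wronskian}
A^*B+AB^*=2 .
\end{equation}
To prove it, let $X=B+A\Phi^*$.
Both terms have no support at $t>\tau$.
By Eq.~\eqref{eq:split}, we also have $X=2(1-q)A-e^{-s\tau}Y$.
The time function of $(1-q)A$ is $\gamma-k-k*\gamma$, which vanishes on $(0,\tau)$ by Eq.~\eqref{eq:fredholm}.
Hence $X$ has constant term 2 and support in $t\le0$.
Expanding the definitions gives
\begin{equation}
A^*B+AB^*=A^*X-A\,(e^{-s\tau}Y)^* .
\end{equation}
Both products on the right have support in $t\le0$, and the constant term is 2.
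The left side is real, so its support is symmetric about $t=0$.
Its time function must then vanish, which proves Eq.~\eqref{eq:wronskian}.
In particular, $A$ has no zeros on the imaginary axis.

Next, replace $q$ by $\theta q$ with $0\le\theta\le1$.
The solution of Eq.~\eqref{eq:fredholm} depends continuously on $\theta$.
The resulting functions $A_\theta$ tend to 1 as $|s|\to\infty$ in the right half-plane, uniformly in $\theta$, and none of them vanishes on the axis.
By the argument principle they all have the same number of zeros in the right half-plane.
Since $A_0=1$, that number is zero.

We now use the Paley--Wiener inversion theorem~\cite{PaleyWiener}.
It states that if $A-1$ has a causal, integrable impulse response and $A\ne0$ for $\re s\ge0$, then $1/A-1$ also has such a response.
Hence $H$ has a causal, integrable impulse response.
So does $C$, because the series~\eqref{eq:filter} converges in the $L^1$ norm of impulse responses.

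Finally, $S=e^{-GH}$, so $S$ and $CS$ are stable.
Equation~\eqref{eq:split} gives $-GH=(\Phi-B/A)\ln M$, and Eq.~\eqref{eq:wronskian} gives $\re(B/A)=1/|A|^2$.
Together these prove Eq.~\eqref{eq:exact}.

Since $A$ is bounded, Eq.~\eqref{eq:exact} meets the budget with a margin that is uniform in frequency.
Finite sums of decaying exponentials are dense in $L^1(0,\infty)$, so stable rational filters $C_r$ approximate $C$ uniformly.
Their sensitivity is $S/[1+G(C_r-C)S]$.
For a close enough approximation it is stable and lies within the margin.
This proves statement 1.

\subsection{Rise time and DC gain}\label{sec:practical}

A real AOM averages the sound wave over the beam profile.
For a symmetric beam, its causal, integrable response has the form $G(i\omega)=e^{-i\omega\tau}g(\omega)$ with $g$ real, where $\tau$ is now the delay to the beam center.
Suppose that $0\le g\le1$, as for a Gaussian beam with negligible clipping.
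We keep the same $H$ and use this $G$ in the series~\eqref{eq:filter}.
Then $S=e^{-GH}$ is still stable, and the right side of Eq.~\eqref{eq:exact} is simply multiplied by $g$.
The bump does not grow, and the roll-off need not be inverted.
A Gaussian response with a 10--90\% rise time of \unit{35}{ns} has $g>0.998$ below \unit{700}{kHz}.

An integrator with unity-gain frequency $\omega_c$ can be retained by using the filter $C+(\omega_c/s)(1+GC)$.
This multiplies $1/S$ by $1+\omega_cG/s$, whose real part on the axis is at least $1-\omega_c\tau$.
For $\omega_c\tau<1$ the loop remains stable by the Nyquist criterion, and $|S|$ grows by at most $1/(1-\omega_c\tau)$.
For a \unit{10}{kHz} integrator, the cost is below \unit{0.6}{dB} at $\tau=\unit{1}{\mu s}$ and below \unit{0.1}{dB} at $\tau=\unit{120}{ns}$.

\section{Noise performance}

The eigenvalue $\Lambda$ can be bounded by hand.
The operator $K$ is an integral over $f>0$, with weight $q$, of operators with kernel $2\cos[2\pi f(t-t')]$.
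Their nonzero eigenvalues are $\tau[1\pm\sinc(2\pi f\tau)]$, where $\sinc x=(\sin x)/x$.
The triangle inequality gives an upper bound, and a rectangular pulse in Eq.~\eqref{eq:Lambda} gives a lower bound:
\begin{align}
\Lambda&\le\tau\int_0^\infty q\,\bigl[1+|\sinc(2\pi f\tau)|\bigr]df
\le2\tau\int_0^\infty q\,df,\label{eq:upper}\\
\Lambda&\ge2\tau\int_0^\infty q\,\sinc^2(\pi f\tau)\,df.\label{eq:lower}
\end{align}
Table~\ref{tab:performance} lists budgets for which Eq.~\eqref{eq:upper} guarantees $\Lambda<1$.

\begin{table*}
\caption{\textbf{Guaranteed suppression in the pure-delay model.} Each row is met by a stable filter of finite order. The last two columns give the suppression throughout the band, rounded down, for two heights of the servo bump. The cost of an additional integrator is not included.}\label{tab:performance}
\begin{ruledtabular}
\begin{tabular}{cllcccc}
Row & Delay & Band & $\rho$ & Upper bound on $\Lambda$ & \unit{6}{dB} bump & \unit{10}{dB} bump\\
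\hline
1 & \unit{1}{\mu s} & 195--\unit{295}{kHz} & 5.0 & $6\times0.165$ & \unit{30}{dB} & \unit{50}{dB}\\
2 & \unit{1}{\mu s} & any \unit{100}{kHz} above \unit{1.6}{MHz} & 8.0 & $9\times0.110$ & \unit{48}{dB} & \unit{80}{dB}\\
3 & \unit{120}{ns} & 0--\unit{700}{kHz} & 4.9 & $5.9\times0.168$ & \unit{29}{dB} & \unit{49}{dB}\\
4 & \unit{120}{ns} & same, with $|S|\le1$ up to \unit{1.5}{MHz} & 3.8 & $4.8\times0.168+0.192$ & \unit{22}{dB} & \unit{38}{dB}\\
5 & \unit{200}{ns} & 0--\unit{700}{kHz} & 2.5 & $3.5\times0.280$ & \unit{15}{dB} & \unit{25}{dB}\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Microsecond delay}

Consider a $^6$Li lattice of depth $10E_R$, with $E_R=h\times\unit{25.9}{kHz}$ as in Ref.~\onlinecite{Blatt2015}.
The band edges, measured in $E_R$ from half the lattice depth, are the Mathieu characteristic values at parameter $2.5$.
Band 0 runs from $a_0=-2.153$ to $b_1=-2.076$, and band 2 from $a_2=5.613$ to $b_3=9.186$.
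All parametric $0\to2$ transitions therefore lie between 199 and \unit{294}{kHz}.
The golden-rule rate of each transition is proportional to the RIN at its frequency.

No stable integrating loop with $\tau=\unit{1}{\mu s}$ helps in this band.
For $C=\omega_c/s$,
\begin{equation}
|S|^{-2}=1-2(\omega_c/\omega)\sin\omega\tau+(\omega_c/\omega)^2,
\end{equation}
so suppression requires $\omega_c\tau>2\omega\tau\sin\omega\tau$.
The right side exceeds $2.3$ throughout the band, while stability requires $\omega_c\tau<\pi/2$.

For the band from 195 to \unit{295}{kHz}, Eqs.~\eqref{eq:upper} and~\eqref{eq:lower} give $0.163\le\lambda\le0.165$.
The same modulator can thus provide \unit{30}{dB} with a \unit{6}{dB} bump, and no open-loop stable filter provides \unit{31}{dB}.
For filters with taps at multiples of $\tau$, the band fills one fifth of the period of $S$, and the Bode integral limits the suppression to \unit{24}{dB}.

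The gain is necessarily confined to part of the spectrum.
For the full range of \unit{1}{kHz} to \unit{3}{MHz} quoted in Ref.~\onlinecite{Mazurenko2019}, Eq.~\eqref{eq:lower} gives $1-\lambda\le0.002+2/(3\pi^2)$, and so $\rho_{\max}<0.08$.
No open-loop stable filter can usefully lower the noise over that whole range with this modulator.
In row 1, transitions to other bands may be enhanced by up to $M^2$, so the total heating rate falls by much less than \unit{30}{dB}.
Protecting several bands at this level requires a shorter delay.

\subsection{Short delay}

Partes \emph{et al.}~\cite{Partes2026} report an AOM dead time below \unit{65}{ns}, a rise time of \unit{35}{ns} and a summing-amplifier delay below \unit{10}{ns}.
Counting half of the rise time, these add up to about \unit{93}{ns}.
We assume $\tau=\unit{120}{ns}$ to allow for the detector, cables and an analog filter.
Row 5 shows the effect of a less favorable assumption.

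Row 3 gives \unit{49}{dB} up to \unit{700}{kHz} with a \unit{10}{dB} bump and no delay fiber.
The measured total in Ref.~\onlinecite{Partes2026} is \unit{29}{dB}, of which about \unit{6}{dB} is due to feedback at \unit{700}{kHz}.
This compares a model with a measurement, and the bump heights are not matched.
If the feedforward branch is kept, its suppression adds to ours in decibels, since $S$ acts on whatever noise remains.

Row 4 is better suited to a Hubbard lattice.
The potential lies between $0$ and $10E_R$, so by the min--max principle band $j$ lies below $[(j+1)^2+10]E_R$.
The lowest band starts at $2.85E_R$.
Transitions to bands 1--3 therefore lie below \unit{610}{kHz}, and those to bands 4--6 below \unit{1.5}{MHz}.
With a \unit{10}{dB} bump, the laser noise driving the first group is reduced by \unit{38}{dB}, and that driving the second group is not amplified.

The detector sets the final noise level through Eq.~\eqref{eq:rin}.
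We take $N_{\rm in}=\unit{-120}{dBc/Hz}$ from Ref.~\onlinecite{Mazurenko2019}.
For the detector we add the shot noise (\unit{-162}{dBc/Hz}) and electronic noise (\unit{-167}{dBc/Hz}) of Ref.~\onlinecite{Partes2026}.
Using $|T|\le1+|S|$, the in-band RIN is below \unit{-149}{dBc/Hz} in row 1 with a \unit{6}{dB} bump.
With a \unit{10}{dB} bump it is below \unit{-160}{dBc/Hz} in row 3 and \unit{-156}{dBc/Hz} in row 4.
Outside the protected frequencies it can rise to about $-114$ or \unit{-110}{dBc/Hz} for the two bump heights.
These values exclude the noise of the filter electronics and of any out-of-loop detector.

\section{Stability over the set-point range}\label{sec:ramps}

Loops with this much gain can be only conditionally stable, so the actuator must be linearized.
We use the standard remedy of taking the logarithm of the photodiode signal and inverting the measured AOM response.
A command $v$ then produces a logarithmic transmission $\psi(v)$, ideally equal to $v$.
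We allow a calibration error $|\psi'(v)-1|\le\varepsilon$ over the operating range, with
\begin{equation}
\eta=\varepsilon(1+M)<1 .
\end{equation}

Let $r(t)$ be the logarithm of an arbitrary programmed ramp, and let $y$ be the logarithmic deviation from it.
Apply $v(t)=r(t+\tau)+w(t)$ with $w=-C(y+n)$.
In the pure-delay model, $y=d+Gw+p$, where $p(t)=\psi(v(t-\tau))-v(t-\tau)$.
Solving the linear part gives
\begin{equation}
y=S(d+p)-Tn,\qquad Gw=-T(d+p+n).
\end{equation}
Compare two runs with the same ramp and initial history but different noise, and denote their differences by $\delta$.
On any finite time interval, the calibration bound gives $\|\delta p\|\le\varepsilon\|G\,\delta w\|$ in the $L^2$ norm.
Causality and $|T|\le1+M$ then give the small-gain estimate
\begin{equation}
\|\delta p\|\le\frac{\eta}{1-\eta}\,\|\delta d+\delta n\| .
\end{equation}
The response to noise is therefore bounded for every ramp within the calibrated range, whatever its speed and however many decades it spans.
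The calibration error acts as an additional disturbance and is filtered by the same $S$.

At a fixed set-point, a stable relative error $\Delta(s)$ in the actuator response changes the sensitivity to $S/(1+\Delta T)$.
The loop stays stable if $\sup_\omega|\Delta T|<1$, a condition that also covers errors in the delay.
A 10\% gain error raises the bump by at most 3.1 or \unit{4.7}{dB} for the two heights in Table~\ref{tab:performance}, but costs less than \unit{1}{dB} in the protected band.
The same error would limit a feedforward branch to \unit{20}{dB}.

The transfer functions do not depend on the set-point, but the detector shot noise does.
It reaches \unit{-120}{dBc/Hz} at a photocurrent of about \unit{0.3}{\mu A}.
To benefit at the lowest lattice powers, the loop should run at constant power ahead of a quiet attenuator.

\section{Conclusion}

We have shown that one eigenvalue decides which noise budgets a delay-limited intensity servo can meet with an open-loop stable filter, and that solving one linear integral equation yields the filter.
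In the model, this turns a microsecond AOM that gives no suppression at the parametric resonance into one that gives \unit{30}{dB}.
For a fast AOM it gives more suppression from feedback alone than has been reported with feedback and feedforward combined.

These predictions remain to be tested.
The design does not lower the detector noise floor, and it leaves the pointing stability of the lattice unchanged.
We have not determined the filter order needed for a given budget, and we expect it to grow as $\Lambda\to1$.
A practical design can stay well clear of that point, since row 3 still provides \unit{37}{dB} with a \unit{10}{dB} bump at $\Lambda\le0.8$.

\end{document}
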